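\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathrm{d}}
\newcommand{\cut}{\xrightarrow{\;\square\;}}
\newcommand{\lf}{\underline{f}}
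\newcommand{\uf}{\overline{f}}
\newcommand{\lu}{\underline{u}}
\newcommand{\lH}{\underline{H}}
\newcommand{\uH}{\overline{H}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title[Sharp conditions for the SIR law of large numbers]{Sharp conditions for the law of large numbers for SIR epidemics with infection-age dependent infectivity on large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a stochastic SIR epidemic with random, infection-age dependent infectivity on a large weighted graph. We assume that the transmission probabilities converge in cut norm to an integrable kernel, and that no single individual can reach a positive fraction of the population. The kernel need not be bounded or continuous, the infectivity need not be bounded, and the degrees need not diverge. We prove that the epidemic is asymptotically confined between the minimal and the maximal solution of a Volterra equation, and that each bound is attained after changing the initial state of a vanishing fraction of the individuals. A functional law of large numbers therefore holds for all such sequences exactly when the equation has a unique solution. Uniqueness can fail, but it holds on every connected symmetric integrable graphon if the initial cases are infectious from the start. Under uniqueness and a positivity condition, our assumption on superspreaders is necessary, and a Lindeberg condition is necessary and sufficient for the mean-field limit. For i.i.d.\ individuals, we prove convergence to the minimal solution with no integrability or uniqueness assumption. The results extend to the infinite time horizon.
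\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large population behaviour of a stochastic epidemic in which individuals have heterogeneous characteristics, interact through a weighted graph, and carry a random infectivity that varies with the time since infection. We ask under which conditions such an epidemic follows a deterministic equation.

For a homogeneous population with varying infectivity, functional laws of large numbers (FLLN) are proved in \cite{FPP,DFS}. Spatial models are treated in \cite{KP}, and dense dynamic graphs in \cite{BBHM}. For Markovian epidemics, limits on graphons are obtained in \cite{KHT,DFG} when the degrees diverge, and limits of a different form in \cite{JLW,CR} when they remain of order one. Keliger and R\'ath \cite{KR} compare Markovian dynamics on a general weighted graph with the individual-based mean-field system. For symmetric rates with bounded $\ell^2$ operator norm, they characterize the vanishing of the error by a Frobenius norm. On the deterministic side, Ayuso de Dios, Dovetta and Spinolo \cite{ADS} prove well-posedness of the Markovian SIR equation, and its stability under cut convergence, for graphons that are square integrable or have bounded degrees. Unbounded susceptibility in the infection-age equation is considered in \cite{Ina}.

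The work closest to ours is that of Pang, Pardoux and Velleret \cite{PPV}, whose model we adopt. Their Theorem~3.1 is an FLLN on bounded time intervals. It requires bounded infectivity, conditionally independent edges, uniform convergence of the mean weights to a bounded and almost everywhere continuous kernel, and a variance condition that excludes bounded degrees. They suggest that the variance condition is nearly optimal, and they propose the removal of the boundedness conditions as a further problem. They also point to recent work on unbounded infectivity, which we have not been able to consult. We claim no novelty for a first moment condition in a homogeneous population.

\smallskip

We extend the theorem of \cite{PPV} and determine how far it can be extended. We assume that the transmission probabilities converge in cut norm to an integrable kernel, and that no individual can reach a positive fraction of the population. This covers bounded and diverging degrees at once, as well as deterministic graphs and graphs with dependent edges.

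One would like the FLLN to hold under these two assumptions alone. This is false, because an integrable kernel may allow $o(N)$ cases to cause a macroscopic outbreak in no time. The correct statement is Theorem~\ref{thm_main}: the epidemic lies between the two extremal solutions of the limiting equation, both of which occur, and the FLLN holds when they coincide. Three results complete it.
\begin{itemize}
\item Under uniqueness and a positivity condition, the assumption on superspreaders is necessary. The exact replacement for the variance condition of \cite{PPV} is a Lindeberg condition (Theorem~\ref{thm_nec}).
\item For graphs converging to a connected symmetric $L^1$ graphon, with initial cases that are infectious from the start, a first moment of the infectivity suffices (Corollary~\ref{cor_graphon}). This includes the power laws $(xx')^{-\alpha}$ for all $\alpha<1$. The $L^2$ theory of \cite{ADS} stops at $\alpha<1/2$.
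\item For i.i.d.\ individuals, the minimal solution is always selected, even when the kernel is not integrable (Theorem~\ref{thm_iid}).
\end{itemize}

The proof explores the possible chains of infection backwards from a typical individual, as in \cite{BR,DFS,KR}. The use of cut convergence to integrable kernels comes from Bollob\'as, Janson and Riordan \cite{BJR}, who treat the giant component of an undirected graph with independent edges. Here all transmissions from one individual are correlated through its infectivity. We control this correlation by Grothendieck's inequality, whose link with the cut norm is explained in \cite{AN}. Our uniqueness proof for symmetric kernels combines a time shift, in the spirit of the sliding method \cite{BN}, with a convolution version of the argument of Brezis and Oswald \cite{BO}. The upper bound in the i.i.d.\ case is a variant of the deterministic bounds of \cite{KN,WBS}. The idea that a sprinkling of initial cases makes an epidemic local appears in \cite{ABHS}.

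\subsection{Organization of the paper}
Section~\ref{sec_model} contains the model and the assumptions, and Section~\ref{sec_FLLN} the results. The limiting equation is studied in Section~\ref{sec_limit}. The convergence results are proved in Section~\ref{sec_proofs}, with the help of three lemmas from Appendix~\ref{sec_app}. Section~\ref{sec_concl} lists what remains open.

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$ and usually omit the dependence on $N$. Measures converge in the weak topology, and $o_P(1)$ denotes a term that tends to $0$ in probability. The cut norm of an $N\times N$ matrix is
\[
\|B\|_\square=\max_{a,b\in[-1,1]^N}\frac1{N^2}\Big|\sum_{i,j}a_iB_{ij}b_j\Big|.
\]
The time set $\bT$ is either $\RR_+=[0,\infty)$ or $[0,\infty]$. When $t=\infty$, the inequality ``$\le t$'' between times is read as ``$<\infty$'', and $t-s=\infty$ for finite $s$.

\section{Model description}\label{sec_model}

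\subsection{Types and infectivity}
Let $\bX$ be a Polish space. Individual $i\in[N]$ has a type
\[
Z_i=(X_i,\mathsf s_i,A_i)\in\cZ:=\bX\times\{S,I,R\}\times\RR_+,
\]
made of its characteristic, its initial state and its initial infection age. We take $A_i=0$ unless $\mathsf s_i=I$. The initial states split $[N]$ into $\cS,\cI,\cR$, and $\cZ$ into $\cZ_S,\cZ_I,\cZ_R$. Let $\cF_0^N$ be any $\sigma$-field with respect to which the types are measurable. We write $\PR_0$ and $\bE_0$ for conditioning on it.

Individual $j$ has an infectious period $\eta_j\in\RR_+$ and an integrable infectivity function $\lambda_j:\RR_+\to\RR_+$, which vanishes after $\eta_j$. Both are measured from the infection time of $j$ if $j\in\cS$, and from time $0$ if $j\in\cI$. Both are zero if $j\in\cR$. The pairs $(\lambda_j,\eta_j)$ are independent under $\PR_0$. We put $\Lambda_j(t)=\int_0^t\lambda_j(s)\,\Rd s$, with $\Lambda_j(t)=0$ for $t<0$.

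\begin{hyp}\label{hyp_init}
The measures $N^{-1}\sum_i\delta_{Z_i}\otimes\PR_0(\eta_i\in\cdot)$ converge in probability to a deterministic probability measure $\nu(\Rd z)G_z(\Rd\eta)$ on $\cZ\times\RR_+$. The measure $\int_{\cZ_I}G_z(\cdot)\,\nu(\Rd z)$ has no atoms.
\end{hyp}

\subsection{The connectivity graph}
The graph is given by weights $\omega(i,j)\in\RR_+$, with $\omega(i,i)=0$. Under $\PR_0$, the pairs $(\omega(i,j),\omega(j,i))$, $i<j$, are independent of one another and of the $(\lambda_j,\eta_j)$. This is no restriction when the whole graph is $\cF_0^N$-measurable.

Let $B^N$ be $\cF_0^N$-measurable matrices and let $K\in L^1(\nu^{\otimes2})$. We write $B^N\cut K$ if, for every $\eps>0$, there is $k\in C_b(\cZ^2)$ such that
\begin{equation}\label{eq_cut}
\|K-k\|_{L^1(\nu^{\otimes 2})}\le\eps
\quad\text{and}\quad
\PR\big(\|B^N-(k(Z_i,Z_j))_{i,j}\|_\square>\eps\big)\to0 .
\end{equation}

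\begin{rem}\label{rem_cut}
Since $C_b(\cZ^2)$ is dense in $L^1(\nu^{\otimes2})$, this convergence holds in each of the following cases.
\begin{enumerate}[(a)]
\item $B^N_{ij}=K(Z_i,Z_j)$, with $K$ bounded and $\nu^{\otimes2}$-a.e.\ continuous.
\item $B^N_{ij}=K(Z_i,Z_j)\one_{i\ne j}$, with i.i.d.\ types and any $K\in L^1$.
\item $X_i=i/N$, the step functions of $B^N$ converge in the usual cut norm to $W\in L^1([0,1]^2)$, and $K(z,z')=W(x,x')$.
\end{enumerate}
It is preserved by adding matrices $E^N$ with $N^{-2}\sum|E^N_{ij}|\to0$ in probability. It is also preserved by multiplying rows or columns by a bounded continuous function of the type.
\end{rem}

\subsection{Epidemic dynamics}
A susceptible individual $i$ is infected at rate $\sum_j\omega(i,j)\lambda_j(t-\tau_j)$, where $\tau_j$ is the infection time of $j$ and the sum is over the individuals infected so far. We split this rate according to the infector. Let $E_{ij}$ be standard exponential variables, independent of each other and of everything else, and set
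\[
T_{ij}=\inf\{t\ge0:\ \omega(i,j)\Lambda_j(t)\ge E_{ij}\}.
\]
This is the delay between the infection of $j$ and its first infectious contact with $i$.

A \emph{chain from $i$} with $m\ge0$ steps is a sequence of distinct individuals $i=i_0,\dots,i_m$ such that $i_0,\dots,i_{m-1}\in\cS$. Its duration is $T_{i_0i_1}+\dots+T_{i_{m-1}i_m}$. The infection time $\tau_i$ is the least duration of a chain from $i$ that ends in $\cI$. In particular, $\tau_i=0$ on $\cI$ and $\tau_i=\infty$ on $\cR$. The state of the population is $\mu^N_t=(\mu^{S,N}_t,\mu^{I,N}_t,\mu^{R,N}_t)$, where
\begin{equation}\label{eq_mu}
\begin{aligned}
\mu^{S,N}_t&=\frac1N\sum_i\one\{\mathsf s_i=S,\ \tau_i>t\}\,\delta_{X_i},\\
\mu^{I,N}_t&=\frac1N\sum_i\one\{\tau_i\le t<\tau_i+\eta_i\}\,\delta_{(X_i,A_i+t-\tau_i)},\\
\mu^{R,N}_t&=\frac1N\sum_i\one\{\mathsf s_i=R\text{ or }\tau_i+\eta_i\le t\}\,\delta_{X_i}.
\end{aligned}
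\end{equation}
We also put $H^N(t)=N^{-1}\#\{i:\tau_i\le t\}$, so that $H^N(\infty)$ is the final size.

Our two main assumptions involve the quantities
\[
\pi_{ij}(t)=\PR_0(T_{ij}\le t\mid\lambda_j),\qquad
p_{ij}(t)=\bE_0[\pi_{ij}(t)],\qquad
D_j(t)=\sum_i\pi_{ij}(t).
\]
Thus $p_{ij}$ is a transmission probability, and $D_j$ is the mean number of individuals reached by $j$, given its infectivity. A \emph{kernel family} is a measurable function $K_t(z,z')\ge0$ on $\bT\times\cZ^2$ that is continuous and non-decreasing in $t$, with $K_0=0$ and $K_t\in L^1(\nu^{\otimes2})$ for all $t\in\bT$.

\begin{hyp}\label{hyp_cut}
There is a kernel family $K$ such that $Np(t)\cut K_t$ for all $t\in\bT$.
\end{hyp}

\begin{hyp}\label{hyp_spread}
For all $t\in\bT$, $\max_jD_j(t)/N\to0$ in probability.
\end{hyp}

\section{Functional law of large numbers}\label{sec_FLLN}

Let $K(z,z',\Rd s)$ be the Stieltjes measure of $s\mapsto K_s(z,z')$. For measurable $f:\bT\times\cZ\to[0,1]$, define
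\[
(K*f)(t,z)=\int_\cZ\int_0^tf(t-s,z')\,K(z,z',\Rd s)\,\nu(\Rd z').
\]
The limiting equation is
\begin{equation}\label{eq_lim}
f=\Gamma f:=\one_{\cZ_I}+\one_{\cZ_S}\big(1-e^{-K*f}\big).
\end{equation}
At $t=\infty$, it is the final size equation. By Lemma~\ref{lem_exist} it has a minimal solution $\lf$ and a maximal solution $\uf$. We say that \emph{uniqueness holds} if $\lf(t,\cdot)=\uf(t,\cdot)$ $\nu$-a.e.\ for all $t\in\bT$. We set $\lH(t)=\int\lf(t,\cdot)\,\Rd\nu$ and $\uH(t)=\int\uf(t,\cdot)\,\Rd\nu$.

Let $(Z,\eta)$ have law $\nu(\Rd z)G_z(\Rd\eta)$, and let $\tau\in[0,\infty]$ satisfy $\PR(\tau\le t\mid Z,\eta)=\lf(t,Z)$. Define $\mu_t$ by \eqref{eq_mu}, with the average over $(Z_i,\eta_i,\tau_i)$ replaced by the expectation over $(Z,\eta,\tau)$. We say that \emph{the FLLN holds} if
\[
\sup_{s\le t}d(\mu^N_s,\mu_s)\to0\quad\text{in probability, for every }t\in\bT,
\]
where $d$ is the sum of the three bounded Lipschitz distances. When $\bT=[0,\infty]$, the convergence is thus uniform on $\RR_+$.

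\begin{theo}\label{thm_main}
Let Assumptions~\ref{hyp_init}--\ref{hyp_spread} hold.
\begin{enumerate}[(i)]
\item For every $t\in\bT$, $\ \lH(t)-o_P(1)\le H^N(t)\le\uH(t)+o_P(1)$.
\item If uniqueness holds, then the FLLN holds.
\item Suppose that $\cF_0^N$ is trivial. One can move $o_P(N)$ individuals from $\cS$ to $\cI$ so that $H^N(t)\to\uH(t)$ in probability for all $t\in\bT$. One can instead move $o(N)$ individuals from $\cS$ to $\cR$ so that $H^N(t)\to\lH(t)$ in probability for all finite $t$. Both modified populations satisfy the assumptions with the same $\nu$, $G$ and $K$.
\end{enumerate}
\end{theo}

By (iii), uniqueness cannot be dropped from (ii). Criteria for uniqueness are given in Proposition~\ref{prop_uniq}, and a counterexample in Section~\ref{sec_counter}.

The next theorem shows that Assumption~\ref{hyp_spread} is sharp. It also identifies when the limit depends only on the mean weights and the mean infectivity, as it does in \cite{PPV}. Put $Y_{ij}(t)=\omega(i,j)\Lambda_j(t)$, and consider the Lindeberg condition
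\begin{equation}\label{eq_Lind}
\frac1N\sum_{i,j}\bE_0\big[Y_{ij}(t);\ Y_{ij}(t)>\eps\big]\to0\quad\text{in probability, for all }\eps>0,\ t\in\bT.
\end{equation}

\begin{theo}\label{thm_nec}
Let Assumption~\ref{hyp_init} hold, and let $K$ be a kernel family for which uniqueness holds. Suppose that
\begin{equation}\label{eq_pos}
\begin{gathered}
\bT=\RR_+,\qquad \omega(i,j)=0\ \text{ unless } i\in\cS \text{ and } j\notin\cR,\\
\lf(s,\cdot)>0\ \text{ a.e.\ on }\cZ_S\text{ for some }s<\infty.
\end{gathered}
\end{equation}
\begin{enumerate}[(a)]
\item If $Np(t)\cut K_t$ for all $t$, then the FLLN holds if and only if Assumption~\ref{hyp_spread} holds.
\item If $(N\bE_0[Y_{ij}(t)])_{i,j}\cut K_t$ for all $t$, then the FLLN holds if and only if \eqref{eq_Lind} holds.
\end{enumerate}
The ``if'' statements do not require \eqref{eq_pos}.
\end{theo}

The condition on $\omega$ in \eqref{eq_pos} only deletes weights that play no part in the epidemic.

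\begin{rem}\label{rem_PPV}
Theorem~3.1 of \cite{PPV} is a special case of (b). We use the notation of that paper. We read its continuity assumption on $F$ as holding $\bar\mu_X\otimes\mathrm{Leb}$-a.e., and we take $F^c_x(a)>0$ for $\bar\mu_0^I$-a.e.\ $(x,a)$, as its limiting formulas require. Assumption~\ref{hyp_init} then holds. Let $\bar\Lambda(z,t)$ equal $\int_0^t\bar\lambda(x,s)\,\Rd s$ on $\cZ_S$, $\int_0^t\bar\lambda(x,a+s)\,\Rd s/F_x^c(a)$ on $\cZ_I$, and $0$ on $\cZ_R$. The kernel $K_t(z,z')=\bar\omega(x,x')\bar\Lambda(z',t)$ is a.e.\ continuous and at most $\omega^*\lambda^*t$. Remark~\ref{rem_cut}(a) gives the cut convergence, and Proposition~\ref{prop_uniq}(a) gives uniqueness. The variance condition of \cite{PPV} gives
\[
\frac1N\sum_{i,j}\bE_0[Y_{ij}(t)^2]\le(\lambda^*t)^2(\Upsilon^N+\omega^*\bar\gamma^N)\to0,
\]
which implies \eqref{eq_Lind}. Finally, \eqref{eq_lim} is the integrated form of their system, with $K*f=\int_0^t\overline{\mathfrak F}(s,\cdot)\,\Rd s$. Condition \eqref{eq_Lind} is strictly weaker than theirs: take $N\omega(i,j)$ i.i.d.\ with finite mean and infinite variance.
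\end{rem}

For a given sequence of graphs converging to a graphon, \eqref{eq_Lind} is automatic.

\begin{cor}\label{cor_graphon}
Let Assumption~\ref{hyp_init} hold with $X_i=i/N$. Let the weights be $\cF_0^N$-measurable, and let the step functions of $N\omega$ converge in cut norm, in probability, to a symmetric $W\in L^1([0,1]^2)$. Suppose that the $\PR_0$-law of $\lambda_j$ depends only on $\mathsf s_j$, and not on $N$. Put $\bar\Lambda_{\mathsf s_j}(t)=\bE_0[\Lambda_j(t)]$, and assume that
\begin{enumerate}[(i)]
\item $\bar\Lambda_S(t)$ and $\bar\Lambda_I(t)$ are finite for $t\in\bT$, and $\bar\Lambda_I(t)>0$ for $t>0$;
\item there is no $B\subset\cZ_S$ with $\nu(B)>0$ such that $W=0$ a.e.\ on $B\times((\cZ_S\cup\cZ_I)\setminus B)$.
\end{enumerate}
Then the FLLN holds with $K_t(z,z')=W(x,x')\bar\Lambda_{\mathsf s'}(t)$.
\end{cor}

Condition (ii) says that every group of susceptibles is connected to the initial cases. If $\bar\Lambda_S(\infty)$ and $\bar\Lambda_I(\infty)$ are finite, the convergence is uniform on $\RR_+$.

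Our last result concerns sampled populations. Let the triples $(Z_i,\lambda_i,\eta_i)$ be i.i.d., with a law that does not depend on $N$ and satisfies Assumption~\ref{hyp_init} for $\cF_0^N=\sigma(Z_1,\dots,Z_N)$. Let the $\PR_0$-law of $(\omega(i,j),\omega(j,i))$ be a function of $(X_i,X_j)$ and $N$. For $i\ne j$, assume that
\begin{equation}\label{eq_Phi}
\bE_0\big[e^{-y\omega(i,j)}\big]=e^{-\Phi^N(X_i,X_j,y)/N},\qquad \Phi^N\le\Phi,\qquad\Phi^N\to\Phi\ \text{ pointwise},
\end{equation}
where $\Phi$ is finite, measurable, and continuous in $y\ge0$. Let $K(z,z',\Rd s)$ be the conditional mean, given $Z_1=z'$, of the Stieltjes measure of $s\mapsto\Phi(x,x',\Lambda_1(s))$. This measure may be infinite. The minimal solution $\lf$ is still defined, with $e^{-\infty}=0$.

\begin{theo}\label{thm_iid}
For a sampled population, $H^N(t)\to\lH(t)$ in probability for every $t\in[0,\infty]$. If moreover $\int K_t(z,z')\,\nu(\Rd z')<\infty$ for a.e.\ $z$ and all finite $t$, then the FLLN holds uniformly on $\RR_+$.
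\end{theo}

\begin{rem}
Let $\bar\omega,\kappa,\gamma$ be arbitrary measurable functions from $\bX^2$ to $\RR_+$. Suppose first that edges have weight $\gamma^N$ and probability $1\wedge(\bar\omega/(N\gamma^N))$, where $\gamma^N\to0$ and $N\gamma^N\to\infty$. Then \eqref{eq_Phi} holds with $\Phi=\bar\omega y$. Suppose instead that edges have weight $\gamma$ and probability $1-e^{-\kappa/N}$, so that the degrees are of order one. Then \eqref{eq_Phi} holds with $\Phi=\kappa(1-e^{-\gamma y})$. In both cases $\Phi^N\le\Phi$ follows from Jensen's inequality. Superposing independent layers adds the functions $\Phi$.
\end{rem}

\section{Properties of the limiting equation}\label{sec_limit}

\subsection{Extremal solutions}
Let $K$ be a kernel family. After setting $K(z,\cdot)=0$ for $z$ in a null set, we have $\int K_t(z,z')\,\nu(\Rd z')<\infty$ for all $z$ and $t$. We also write $K_t$ for the integral operator with kernel $K_t$. Put $\lf^n=\Gamma^n\one_{\cZ_I}$ and $\uf^n=\Gamma^n\one_{\cZ_S\cup\cZ_I}$.

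\begin{lem}\label{lem_exist}
We have $\lf^n\uparrow\lf$ and $\uf^n\downarrow\uf$, where $\lf$ and $\uf$ are the minimal and the maximal solution of \eqref{eq_lim}. Both are non-decreasing in $t$ and continuous on $\RR_+$. If $\infty\in\bT$, then $\lf(\infty,\cdot)=\lim_{t\to\infty}\lf(t,\cdot)$.
\end{lem}

\begin{proof}
The map $\Gamma$ preserves the order and preserves monotonicity in $t$. Its values lie between $\one_{\cZ_I}$ and $\one_{\cZ_S\cup\cZ_I}$. Hence the two sequences are monotone and enclose every solution. Their limits are solutions by dominated convergence. For $f$ non-decreasing in time and $t<\infty$, Fubini's theorem gives
\begin{equation}\label{eq_parts}
(K*f)(t,z)=\int_\cZ\int_{[0,t]}K_{t-s}(z,z')\,f(\Rd s,z')\,\nu(\Rd z'),
\end{equation}
where $f=0$ at negative times. The right side is continuous in $t$. The last claim holds for each $\lf^n$ by induction, and two increasing limits can be exchanged.
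\end{proof}

The statements on $\lf$, apart from continuity, use only monotone convergence. They therefore remain true for the kernels of Theorem~\ref{thm_iid}.

\subsection{Uniqueness}
Put $\lu=K*\lf$.

\begin{prop}\label{prop_uniq}
Each of the following conditions implies that $\lf(t,\cdot)=\uf(t,\cdot)$ a.e.\ for all finite $t$.
\begin{enumerate}[(a)]
\item For every $\eps>0$ there are $\delta>0$ and $q\in[1,\infty]$ such that the operator with kernel $e^{-\lu(\eps,z)}K_\delta(z,z')$ has norm less than $1$ on $L^q(\cZ_S,\nu)$.
\item $\lf(s,\cdot)>0$ a.e.\ on $\cZ_S$ for all $s>0$, and there are $\delta>0$ and $L\ge1$ such that $K_s(z,z')\le K_{Ls}(z',z)$ for all $s\le\delta$ and $z,z'\in\cZ_S$.
\end{enumerate}
If $\infty\in\bT$ and $\lf(\infty,\cdot)>0$ a.e.\ on $\cZ_S$, each of the following implies that $\lf(\infty,\cdot)=\uf(\infty,\cdot)$ a.e.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
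\item $m(z)K_\infty(z,z')$ is symmetric on $\cZ_S^2$ for some bounded measurable $m>0$.
\item $K_\infty$ is square integrable on $\cZ_S^2$.
\end{enumerate}
\end{prop}

Condition (a) holds if some $K_\delta$, $\delta>0$, is square integrable, since then $\|K_\delta\|_{L^2}\to0$ as $\delta\to0$. Because $ue^{-u}\le1/e$, it also holds if for each $\eps$ there is $\delta$ with $K_\delta\one_{\cZ_S}\le K_\eps\one_{\cZ_I}$ on $\cZ_S$. This last criterion requires neither symmetry nor square integrability.

\begin{proof}
Fix $\eps>0$ and let $\Delta(s,z)=(\uf(s,z)-\lf(s+\eps,z))^+$ for finite $s$. This function is continuous in $s$, and it vanishes at $s=0$ and outside $\cZ_S$. We have $(K*\uf)(s)-\lu(s+\eps)\le(K*\Delta)(s)$. Since $e^{-a}-e^{-b}\le e^{-a}(b-a)$, it follows that
\begin{equation}\label{eq_slide}
e^{\lu(s+\eps,z)}\Delta(s,z)\le(K*\Delta)(s,z),\qquad z\in\cZ_S.
\end{equation}
We shall find $h>0$ such that, if $\Delta=0$ a.e.\ on $[0,t_0]\times\cZ$, then $\Delta=0$ a.e.\ on $[0,t_0+h]\times\cZ$. This gives $\uf(s)\le\lf(s+\eps)$ a.e.\ for all $s$, and we conclude by letting $\eps\to0$.

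Under (a), take $h=\delta$. By \eqref{eq_slide}, the bounded function $\Delta^*=\sup_{s\le t_0+h}\Delta(s,\cdot)$ satisfies $\Delta^*\le e^{-\lu(\eps)}K_\delta\Delta^*$. Hence $\Delta^*=0$ a.e.

Under (b), take $h=\delta\wedge(\eps/L)$ and $t=t_0+h$. For $\rho\le h$ and $z'\in\cZ_S$, Fubini's theorem, (b) and \eqref{eq_parts} give
\begin{align*}
\int_{\cZ_S}\int_0^\rho\lf(L(\rho-r),z)\,K(z,z',\Rd r)\,\nu(\Rd z)
&=\int_{\cZ_S}\int_0^{L\rho}K_{\rho-y/L}(z,z')\,\lf(\Rd y,z)\,\nu(\Rd z)\\
&\le\int_{\cZ_S}\int_0^{L\rho}K_{L\rho-y}(z',z)\,\lf(\Rd y,z)\,\nu(\Rd z)\le\lu(L\rho,z').
\end{align*}
Put $w(s,z)=\lu(L(t-s),z)$, so that $\lf(L(t-s),z)=1-e^{-w(s,z)}$ on $\cZ_S$. Multiply \eqref{eq_slide} by this function and integrate over $[t_0,t]\times\cZ_S$. By Fubini's theorem and the last display, the right side is at most $\iint\Delta w$. This is finite because $K_\eps\in L^1$. Since $L(t-s)\le\eps$, we have $\lu(s+\eps,z)\ge w(s,z)$, so the left side is at least $\iint\Delta(e^w-1)$. Therefore
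\[
\int_{t_0}^t\int_{\cZ_S}\Delta\,(e^w-1-w)\,\Rd\nu\,\Rd s\le0.
\]
As $w>0$ a.e., we get $\Delta=0$ a.e.\ on $[t_0,t]\times\cZ$.

For $t=\infty$, restrict all functions to $\cZ_S$. Write $f=\lf(\infty)=1-e^{-u}$ and $\Delta=\uf(\infty)-f$, and let $Q$ be the restriction of $K_\infty$ to $\cZ_S^2$. Then $e^u\Delta\le Q\Delta$ and $Qf\le u$, with $u>0$ a.e. Under (c),
\[
\int m\Delta(e^u-1)\,\Rd\nu\le\int mf\,Q\Delta\,\Rd\nu=\int m\Delta\,Qf\,\Rd\nu\le\int m\Delta u\,\Rd\nu<\infty,
\]
so $\Delta=0$ a.e.

Under (d), let $Q'=e^{-u}Q$. Then $\Delta\le Q'\Delta$ and $Q'f\le ue^{-u}<f$ a.e. For $\theta>0$, this gives $(\Delta-\theta f)^+\le Q'(\Delta-\theta f)^+$. The Hilbert--Schmidt norm of $Q'$ on $B\times B$ is less than $1$ when $\nu(B)$ is small. So there is $c>0$ such that $\nu(\Delta>\theta f)<c$ implies $\Delta\le\theta f$ a.e. In particular, $\theta_*=\inf\{\theta>0:\Delta\le\theta f\text{ a.e.}\}$ is finite. If $\theta_*>0$, then $\Delta\le\theta_*Q'f<\theta_*f$ a.e. Hence $\nu(\Delta>\theta f)<c$ for some $\theta<\theta_*$, a contradiction. Thus $\Delta=0$ a.e.
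\end{proof}

\subsection{Failure of uniqueness}\label{sec_counter}
Let $W(x,x')=(xx')^{-\alpha}$ on $(0,1)^2$, with $1/2<\alpha<1$. Let the characteristics be uniform, and let half of the population be initially infected, independently of the characteristics. Take $K_t=W\bar\Lambda_{\mathsf s'}(t)$, where $\bar\Lambda_S(t)=t$ and $\bar\Lambda_I(t)=0$ for $t\le1$. Thus the initial cases are latent until time $1$, and $\lf=0$ on $[0,1]\times\cZ_S$. On this set, $1-\exp(-x^{-\alpha}y(t))$ solves \eqref{eq_lim} whenever
\[
y'=\frac12\int_0^1x^{-\alpha}\big(1-e^{-x^{-\alpha}y}\big)\,\Rd x,\qquad y(0)=0.
\]
For $y\le1$, restricting the integral to $x\le y^{1/\alpha}$ shows that the right side is at least $cy^{(1-\alpha)/\alpha}$ for some $c>0$. Since $(1-\alpha)/\alpha<1$, there is a solution with $y(t)>0$ for all $t>0$. Hence $\uf\ne\lf$. By Theorem~\ref{thm_main}(iii), the FLLN can fail for a positive, symmetric, integrable kernel with bounded infectivity.

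\section{Proofs of the main results}\label{sec_proofs}

Every subsequence has a further subsequence along which countably many convergences in probability hold almost surely. By conditioning on $\cF_0^N$, we may therefore assume that $\cF_0^N$ is trivial and that the hypotheses hold for all rational $t$, and for $t=\infty$ if $\infty\in\bT$. They then hold for all $t\in\bT$. Indeed, for rational $s<t<s'$,
\[
\|Np(t)-Np(s)\|_\square\le\frac1N\sum_{i,j}\big(p_{ij}(s')-p_{ij}(s)\big)\to\|K_{s'}-K_s\|_{L^1},
\]
and the same holds with $\bE[Y_{ij}]$ in place of $p_{ij}$. We make this reduction everywhere except in Section~\ref{sec_iid}.

Call $(i,j)$ an \emph{arc} with \emph{source} $j$. We only use that $T_{ij}$ is a function of $\lambda_j$ and $(\omega(i,j),E_{ij})$, and that $p_{ij}$ is continuous with $p_{ij}(0)=0$. Two families of arcs have independent delays if they share no source and no unordered pair. Given $\lambda_j$, the arcs with source $j$ have independent delays.

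\subsection{Approximation by a Poisson forest}
Let $\tau_i^n$ be the least duration of a chain from $i$ that ends in $\cI$ and has at most $n$ steps. Let $\sigma_i^n$ be the minimum of $\tau_i^n$ and of the durations of the $n$-step chains from $i$ that end in $\cS$. Then
\begin{equation}\label{eq_sand}
\sigma_i^n\le\tau_i\le\tau_i^n .
\end{equation}
Let $M(t)$ be a matrix whose entries are continuous, non-decreasing and zero at $t=0$. The discrete analogue of $\Gamma$ is
\[
(\Gamma_Mg)_i(t)=\one_{i\in\cI}+\one_{i\in\cS}\Big(1-\exp\Big[-\sum_j\int_0^tg_j(t-s)\,M_{ij}(\Rd s)\Big]\Big).
\]

\begin{prop}\label{prop_local}
Fix $t\in\bT$ and $n\ge0$. Suppose that $p(t)\le M$ entrywise, where $NM$ converges to an integrable kernel in the sense of \eqref{eq_cut}. Suppose also that $\max_jD_j(t)/N\to0$ in probability. Then, for any measurable functions $\varphi_i=\varphi_i^N:\RR_+\to[-1,1]$,
\[
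\frac1N\sum_i\Big(\varphi_i(\eta_i)\one\{\tau_i^n\le t\}-\bE[\varphi_i(\eta_i)]\,(\Gamma_p^n\one_\cI)_i(t)\Big)\to0\quad\text{in }L^2 .
\]
The same holds with $\sigma_i^n$ and $\one_{\cS\cup\cI}$ in place of $\tau_i^n$ and $\one_\cI$.
\end{prop}

\begin{proof}
Write $p_{ij}=p_{ij}(t)$, $\pi_{ij}=\pi_{ij}(t)$ and $r_a=\sum_jp_{aj}$. Call the arc $(i,j)$ \emph{open} if $T_{ij}\le t$. We regard $v_a=(\pi_{aj})_{j\in[N]}$ as a non-negative element of the Hilbert space $L^2(\Omega;\RR^N)$. Thus $\|v_a\|^2\le r_a$, and for $a\ne a'$,
\[
\langle v_a,v_{a'}\rangle=\sum_j\PR\big((a,j)\text{ and }(a',j)\text{ are open}\big).
\]

\smallskip\noindent\emph{Step 1: Two forests.}
Choose roots $J,J'$ uniformly in $[N]$, independently of each other and of everything else. Let $\sF$ be the pair of trees whose nodes are the open chains from $J$, respectively $J'$, with at most $n$ steps. Each node is labelled by its last individual. It is marked by the delay of its last step, except that the roots are marked by $\eta_J$ and $\eta_{J'}$. A node is \emph{internal} if its depth is less than $n$ and its label is in $\cS$.

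Let $\sF^*$ be the following forest with the same roots. An internal node labelled $a$ has children whose labels and marks form a Poisson process on $[N]\times[0,t]$ with intensity $p_{aj}(\Rd s)$, independently for different nodes. The roots carry independent marks with the laws of $\eta_J$ and $\eta_{J'}$.

The events $\{\tau_J^n\le t\}$ and $\{\sigma_J^n\le t\}$ are determined by the first tree of $\sF$. By induction on $n$, the corresponding events for $\sF^*$ have probabilities $(\Gamma_p^n\one_\cI)_J(t)$ and $(\Gamma_p^n\one_{\cS\cup\cI})_J(t)$ given $J$. They are independent of the root mark, and the two trees of $\sF^*$ are independent given $(J,J')$. The second moment of the average in the statement is the expectation of the product of the summands at $J$ and $J'$. For $\sF^*$ this expectation is zero. It therefore suffices to show that the total variation distance between the laws of $\sF$ and $\sF^*$ tends to $0$.

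\smallskip\noindent\emph{Step 2: Comparison of likelihoods.}
Call a forest \emph{simple} if its labels are distinct. Fix a simple labelled forest $\mathsf f$, with label set $V$ and set of internal labels $V^\circ$, and condition on the roots being those of $\mathsf f$. For $\sF$ to have shape $\mathsf f$, the arcs of $\mathsf f$ must be open, and no arc $(a,j)$ with $a\in V^\circ$ and $j\notin V$ may be open. The root marks, the arcs of $\mathsf f$, and the families $\{(a,j):a\in V^\circ\}$ for $j\notin V$ are mutually independent. By Bonferroni's inequality,
\[
\prod_{j\notin V}\PR\big(\text{no }(a,j),\ a\in V^\circ,\text{ is open}\big)\le\exp\Big(-\sum_{a\in V^\circ}r_a+\beta(\mathsf f)\Big),
\]
where
\[
\beta(\mathsf f)=|V|\sum_{a\in V^\circ}\max_jp_{aj}+\sum_{a\ne a'\in V^\circ}\langle v_a,v_{a'}\rangle .
\]
On the shape $\mathsf f$, the law of $\sF^*$ is the product of the laws of the root marks, the measures $p_{aj}(\Rd s)$ over the arcs of $\mathsf f$, and the factor $\exp(-\sum_{a\in V^\circ}r_a)$. Hence, on this shape, the law of $\sF$ is at most $e^{\beta(\mathsf f)}$ times that of $\sF^*$. For every $\delta>0$, the total variation distance is then at most
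\begin{equation}\label{eq_TV}
1-e^{-\delta}+\PR(\sF\text{ is not simple})+\PR(\sF\text{ is simple},\ \beta(\sF)>\delta).
\end{equation}

\smallskip\noindent\emph{Step 3: Removal of large rows.}
For $c\ge1$, let $h_m(i)$ be the probability that some open chain from $i$ with at most $m$ steps ends at an individual $a$ with $r_a>c$. Then $h_0(i)=\one\{r_i>c\}$, whose mean over $i$ is $O(1/c)$. A chain from $j$ that avoids $i$ uses neither the source $j$ nor the pair $\{i,j\}$. Hence $h_{m+1}\le h_0+ph_m$. Lemma~\ref{lem_cut}(a) and induction on $m$ give
\[
\lim_{c\to\infty}\limsup_N\frac1N\sum_ih_n(i)=0.
\]
We may thus fix $c$, and bound the probabilities in \eqref{eq_TV} on the event $\mathcal N$ that every label $a$ of $\sF$ has $r_a\le c$. Let $\tilde p$ and $\tilde v$ be obtained from $p$ and $v$ by setting the rows with $r_a>c$ to zero.

\smallskip\noindent\emph{Step 4: Vanishing of the overlaps.}
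Call a sequence of non-negative vectors \emph{negligible} if its entries are uniformly bounded and their mean tends to $0$. By Lemma~\ref{lem_cut}(a), if $g$ is negligible then so is $\tilde pg$.

The $D_j(t)$ are independent, so the hypothesis on their maximum gives $\sum_j\PR(D_j(t)>\eps N)\to0$ for all $\eps>0$. Since $D_j(t)\le N$,
\[
\Big\|\frac1N\sum_av_a\Big\|^2=\frac1{N^2}\sum_j\bE[D_j(t)^2]\le\frac\eps N\sum_{i,j}p_{ij}+\sum_j\PR(D_j(t)>\eps N).
\]
Thus $\|N^{-1}\sum_a\tilde v_a\|\to0$. Put $w_m(b)=\sum_a(\tilde p^m)_{ba}\tilde v_a$, so that $\|w_m(b)\|\le c^{m+1/2}$. By Lemma~\ref{lem_cut}(b) and positivity, $(\|w_1(b)\|)_b$ is negligible. Hence $(\|w_m(b)\|)_b$ is negligible for every $m\ge1$. The means $\bar w_m=N^{-1}\sum_bw_m(b)$ therefore tend to $0$ for all $m\ge0$. By the Cauchy--Schwarz inequality,
\[
\Theta:=2\sum_{l=0}^n\ \sum_{\substack{0\le m,m'\le n\\(m,m')\ne(0,0)}}\frac1N\sum_{i,b}(\tilde p^l)_{ib}\langle w_m(b),w_{m'}(b)\rangle
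+2\sum_{m,m'=0}^n\langle\bar w_m,\bar w_{m'}\rangle\ \longrightarrow\ 0 .
\]

A \emph{fork} is an ordered pair of distinct chains from the roots, each with at most $n$ steps, which either start at the same root and share only an initial segment, or start at different roots and are disjoint. The probability that a fork is open is the product of $p$ over its arcs. Give a fork with endpoints $a,a'$ the weight $\langle\tilde v_a,\tilde v_{a'}\rangle$ times the product of $\tilde p$ over its arcs. Summing over the last common individual $b$, when there is one, shows that the total weight of all forks, averaged over the roots, is at most $\Theta$.

\smallskip\noindent\emph{Step 5: Conclusion.}
Suppose that $\mathcal N$ holds and $\sF$ is not simple. List the nodes by increasing depth, and take the first one whose label $j$ has already appeared. If the earlier occurrence is a root, then an open chain joins the two roots. This has probability at most $2N^{-1}\sum_{m\le n}c^m$. Otherwise, the parents of the two occurrences form an open fork that does not contain $j$, and both arcs from $j$ to its endpoints are open. These two arcs are independent of the fork. Summing over $j$ and over forks bounds the probability by $\Theta$.

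On the event that $\mathcal N$ holds and $\sF$ is simple, the second term of $\beta(\sF)$ likewise has expectation at most $\Theta$. For the first term, $\bE[|V|;\mathcal N]\le2\sum_{m\le n}c^m$. The vector $g_a=\max_jp_{aj}$ is negligible by Lemma~\ref{lem_cut}(c), so
\[
\bE\Big[\sum_{a\in V^\circ}g_a;\ \mathcal N\Big]\le\frac2N\sum_{m\le n}\sum_i(\tilde p^mg)_i\to0 .
\]
Both probabilities in \eqref{eq_TV} therefore tend to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Let $\varphi\in C_b(\cZ\times\RR_+)$ be non-negative. For $f:\bT\times\cZ\to[0,1]$, put
\[
H^N(t,\varphi)=\frac1N\sum_i\varphi(Z_i,\eta_i)\one\{\tau_i\le t\},\qquad
f(t,\varphi)=\bE[\varphi(Z,\eta)f(t,Z)].
\]
By Proposition~\ref{prop_local} and Lemma~\ref{lem_iter}, the averages obtained by replacing $\tau_i$ with $\tau_i^n$ and with $\sigma_i^n$ converge in probability to $\lf^n(t,\varphi)$ and to $\uf^n(t,\varphi)$, respectively. Using \eqref{eq_sand} and letting $n\to\infty$, we obtain
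\begin{equation}\label{eq_bounds}
\lf(t,\varphi)-o_P(1)\le H^N(t,\varphi)\le\uf(t,\varphi)+o_P(1).
\end{equation}
This gives (i). Together with Lemma~\ref{lem_proc}, it gives (ii).

We turn to (iii). We change the state of $o(N)$ individuals and keep all the variables $T_{ij}$ and $\eta_j$. This does not affect the assumptions, so (i) applies to the modified populations. By monotonicity and continuity in $t$, it suffices to treat rational $t$ and $t=\infty$.

For the first modification, choose $n=n_N\to\infty$ so slowly that $N^{-1}\#\{i:\sigma_i^n\le t\}\ge\uH(t)-o_P(1)$ for all such $t\in\bT$. Move each susceptible to $\cI$ independently with probability $n^{-1/2}$. If $\sigma_i^n\le t<\tau_i$, there is a chain from $i$ of duration at most $t$ made of $n+1$ susceptibles. One of them is moved with conditional probability at least $1-(1-n^{-1/2})^n\to1$, and then $i$ is infected by time $t$. Hence the modified epidemic has $H^N(t)\ge\uH(t)-o_P(1)$.

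For the second modification, fix an integer $m$ and let
\[
B_m=\Big\{j\in\cS:\ \sum_ip_{ij}(\delta)>\tfrac12\ \text{ or }\ \sum_ip_{ij}(m)>L\Big\}.
\]
Since $\|K_\delta\|_{L^1}\to0$ as $\delta\to0$, Markov's inequality lets us choose $\delta>0$ and $L$ with $\limsup_N|B_m|/N\le1/m$. Move $B_m$ to $\cR$. Suppose that $i$ is now infected by a time $t\le m$. Then either $\tau_i^n\le t$ in the original population, or there is a chain $i,i_1,\dots,i_n$ of duration at most $t$ with $i_1,\dots,i_n\in\cS\setminus B_m$. For any $\alpha>0$, the expected number of such chains, summed over $i$, is at most
\[
Ne^{\alpha t}\Big(\max_{j\in\cS\setminus B_m}\sum_i\bE\big[e^{-\alpha T_{ij}};T_{ij}\le m\big]\Big)^n\le Ne^{\alpha t}\big(\tfrac12+Le^{-\alpha\delta}\big)^n .
\]
Taking $\alpha$ large and then $n$ large gives $H^N(t)\le\lH(t)+o_P(1)$ for $t\le m$. It remains to let $m=m_N\to\infty$ slowly. \qed

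\subsection{Proof of Theorem~\ref{thm_nec}}
Both ``only if'' statements come from the following lemma. It shows that any loss of transmission probability is visible in the size of the epidemic.

\begin{lem}\label{lem_deficit}
Assume uniqueness and \eqref{eq_pos}. Let $M(t)$ be matrices supported on $\cS\times(\cS\cup\cI)$, continuous in $t$ and zero at $t=0$. Suppose that each $M_{ij}-p_{ij}$ is non-decreasing and that $NM(t)\cut K_t$ for all $t$. If $H^N(t)\to\lH(t)$ in probability for all $t$, then Assumption~\ref{hyp_spread} holds, and $N^{-1}\sum_{i,j}(M_{ij}(t)-p_{ij}(t))\to0$ for all $t$.
\end{lem}

\begin{proof}
Fix $t$, let $s$ be as in \eqref{eq_pos}, and put $t'=t+s$. For $\eps>0$, let
\[
q_j=\PR(D_j(t')>\eps N)\le\frac1{\eps N}\sum_iM_{ij}(t').
\]
By Lemma~\ref{lem_cut}(a), $\sum_jq_j$ is bounded and $q:=\max_jq_j\to0$. So the event $\{\max_jD_j(t')\le\eps N\}$ has probability bounded away from $0$ for large $N$. Let $\PR'$ denote conditioning on it. We may choose $\eps=\eps_N\to0$ so slowly that still $q\to0$ and $\bE'[H^N(t')]\to\lH(t')$.

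Under $\PR'$ the $\lambda_j$ remain independent, and only their laws change. The transmission probabilities become $p'_{ij}=p^\circ_{ij}/(1-q_j)$, where
\[
p^\circ_{ij}(r)=\bE\big[\pi_{ij}(r);\ D_j(t')\le\eps_NN\big].
\]
Put $\hat M=M/(1-q)$. Then $N\hat M(r)\cut K_r$ for all $r$, and $\hat M-p'\ge M-p^\circ\ge0$ as measures in time. Proposition~\ref{prop_local} applies under $\PR'$ at time $t'$. With \eqref{eq_sand}, it gives
\begin{equation}\label{eq_def1}
\lH(t')\le\liminf_N\frac1N\sum_i\big(\Gamma_{p'}^{n+1}\one_{\cS\cup\cI}\big)_i(t').
\end{equation}

Let $g^n=\Gamma_{\hat M}^n\one_{\cS\cup\cI}$, $U_i=\sum_j\hat M_{ij}(t')$ and $d_{ij}=M_{ij}(t)-p^\circ_{ij}(t)$. The function $g^n$ is non-decreasing in time and dominates $\Gamma_{p'}^n\one_{\cS\cup\cI}$. For $i\in\cS$, the exponent in $(\Gamma_{p'}g^n)_i(t')$ is smaller than that in $g_i^{n+1}(t')$ by at least $\sum_jd_{ij}g_j^n(s)$, and the latter exponent is at most $U_i$. By convexity of the exponential,
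\[
\big(\Gamma_{p'}^{n+1}\one_{\cS\cup\cI}\big)_i(t')\le g_i^{n+1}(t')-e^{-U_i}\sum_jd_{ij}\,g^n_j(s).
\]
This also holds for $i\notin\cS$, where $d_{ij}=0$. Now \eqref{eq_def1} and Lemma~\ref{lem_iter} yield
\[
\limsup_N\frac1N\sum_{i,j}e^{-U_i}d_{ij}\,g_j^n(s)\le\int\uf^{n+1}(t',\cdot)\,\Rd\nu-\lH(t')=:e_n ,
\]
and $e_n\to0$ by uniqueness.

Let $\delta>0$. Consider the rows $i$ with $e^{-U_i}<\delta$ and the columns $j\notin\cR$ with $g_j^n(s)<\delta$. By Lemma~\ref{lem_iter} and since $\uf^n\ge\lf$, their asymptotic proportion is at most
\[
\nu\big(e^{-K_{t'}\one}\le\delta\big)+\nu\big(z\notin\cZ_R:\ \lf(s,z)\le\delta\big).
\]
This bound does not depend on $n$, and it tends to $0$ with $\delta$. Since $d_{ij}\le M_{ij}(t)$, Lemma~\ref{lem_cut}(a) shows that the contribution of these rows and columns to $\limsup_NN^{-1}\sum d_{ij}$ tends to $0$ with $\delta$, uniformly in $n$. The other entries contribute at most $e_n/\delta^2$. Letting $n\to\infty$ and then $\delta\to0$, we find that
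\[
\frac1N\sum_{i,j}d_{ij}=\frac1N\sum_{i,j}\big(M_{ij}(t)-p_{ij}(t)\big)+\frac1N\sum_j\bE\big[D_j(t);\ D_j(t')>\eps_NN\big]\to0 .
\]
Both terms are non-negative. For any fixed $\theta>0$ and large $N$, the second is at least $\theta\sum_j\PR(D_j(t)>\theta N)$. The lemma follows.
\end{proof}

The FLLN implies that $H^N(t)\to\lH(t)$ in probability. Part (a) therefore follows from Theorem~\ref{thm_main}(ii) and from the lemma with $M=p$.

For (b), take $M_{ij}(t)=\bE[Y_{ij}(t)]$. Then $M_{ij}-p_{ij}=\bE[\psi(Y_{ij})]$, where $\psi(y)=y-1+e^{-y}$ is non-decreasing. For each $\eps>0$ there is $c_\eps>0$ such that
\[
c_\eps\,y\one_{y>\eps}\le\psi(y)\le\eps y+y\one_{y>\eps}.
\]
Since $N^{-1}\sum M_{ij}(t)$ is bounded, \eqref{eq_Lind} is equivalent to $N^{-1}\sum(M_{ij}(t)-p_{ij}(t))\to0$ for all $t$. The lemma shows that this is necessary. Conversely, it implies Assumption~\ref{hyp_cut}. It also implies Assumption~\ref{hyp_spread}, because by the Cauchy--Schwarz and Jensen inequalities,
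\[
\frac1{N^2}\sum_j\bE[D_j(t)^2]\le\frac1N\sum_{i,j}\bE[\pi_{ij}(t)^2]\le\frac1N\sum_{i,j}\bE\big[(1\wedge Y_{ij}(t))^2\big]\to0 .
\]
Theorem~\ref{thm_main}(ii) now gives the FLLN. \qed

\subsection{Proof of Corollary~\ref{cor_graphon}}
We apply the ``if'' part of Theorem~\ref{thm_nec}(b). The cut convergence follows from Remark~\ref{rem_cut}. Let $\theta>0$. By Lemma~\ref{lem_cut}(c), only $o(N)$ rows have $\max_j\omega(i,j)>\theta$. By Lemma~\ref{lem_cut}(a), they contribute $o(1)$ to \eqref{eq_Lind}. The other rows contribute at most
\[
\big(\|W\|_{L^1}+o(1)\big)\max_j\bE\big[\Lambda_j(t);\ \Lambda_j(t)>\eps/\theta\big],
\]
which is small when $\theta$ is small. This proves \eqref{eq_Lind}.

It remains to check uniqueness. If $\bar\Lambda_S(\delta)=0$ for some $\delta>0$, then Proposition~\ref{prop_uniq}(a) applies. Otherwise, let $B$ be the set of $z\in\cZ_S$ such that $\lf(s,z)=0$ for some $s>0$. For such $z$ and $s$,
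\[
0=\lu(s,z)\ge\int K_{s/2}(z,z')\lf(s/2,z')\,\nu(\Rd z').
\]
Hence $W=0$ a.e.\ on $B\times((\cZ_S\cup\cZ_I)\setminus B)$, and so $\nu(B)=0$. Proposition~\ref{prop_uniq}(b) applies with $L=1$.

At $t=\infty$, uniqueness is immediate if $\bar\Lambda_S(\infty)=0$. Otherwise, the same argument gives $\lf(\infty,\cdot)>0$ a.e.\ on $\cZ_S$, and Proposition~\ref{prop_uniq}(c) applies with $m=1$. \qed

\subsection{Proof of Theorem~\ref{thm_iid}}\label{sec_iid}
For the lower bound, replace $T_{ij}$ by $\infty$ whenever $\Phi(X_i,X_j,\Lambda_j(\infty))>L$. This can only delay infections, and it preserves the structure used above. The truncated model has $N\pi_{ij}\le L$, so Assumption~\ref{hyp_spread} holds on $[0,\infty]$. For $i\ne j$, its $Np_{ij}(t)$ is a function of $(Z_i,Z_j)$, bounded by $L$, which converges pointwise to
\[
K^L_t(z,z')=\bE\big[\Phi(x,x',\Lambda_1(t));\ \Phi(x,x',\Lambda_1(\infty))\le L\ \big|\ Z_1=z'\big].
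\]
By Remark~\ref{rem_cut}(b), Assumption~\ref{hyp_cut} holds on $[0,\infty]$ with this kernel family. Hence \eqref{eq_bounds} gives $H^N(t,\varphi)\ge\lf_L(t,\varphi)-o_P(1)$, where $\lf_L$ is the minimal solution for $K^L$. As $L\to\infty$, the measures $K^L(z,z',\Rd s)$ increase to $K(z,z',\Rd s)$. So $\lf_L$ increases to a solution of \eqref{eq_lim} that is at most $\lf$, hence equal to it. Thus
\begin{equation}\label{eq_low}
H^N(t,\varphi)\ge\lf(t,\varphi)-o_P(1),\qquad t\in[0,\infty].
\end{equation}

For the upper bound, let $\tau_i^V$ be the infection time of $i\in V$ when only the individuals of $V\subset[N]$ are present. We show by induction on $|V|$ that
\[
\PR(\tau_i^V\le t\mid Z_i)\le\lf(t,Z_i)\quad\text{for all finite }t.
\]
This is clear if $|V|=1$ or $Z_i\notin\cZ_S$. Otherwise, put $V'=V\setminus\{i\}$, so that $\tau_i^V=\min_{j\in V'}(\tau_j^{V'}+T_{ij})$. Condition on the types, the infectivities and the variables attached to pairs in $V'$. The $T_{ij}$ are then independent. By \eqref{eq_Phi} and Jensen's inequality,
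\begin{align*}
\PR(\tau_i^V>t\mid Z_i)&=\bE\Big[\exp\Big(-\frac1N\sum_{j\in V'}\Phi^N\big(X_i,X_j,\Lambda_j(t-\tau_j^{V'})\big)\Big)\ \Big|\ Z_i\Big]\\
&\ge\exp\Big(-\frac1N\sum_{j\in V'}\bE\big[\Phi\big(X_i,X_j,\Lambda_j(t-\tau_j^{V'})\big)\ \big|\ Z_i\big]\Big).
\end{align*}
A chain from $j$ never uses $j$ as a source. So, given $Z_j$, the time $\tau_j^{V'}$ is independent of $(\lambda_j,Z_i)$. By the induction hypothesis, each expectation in the last line is at most $(K*\lf)(t,Z_i)$. This completes the induction. The case $t=\infty$ follows by letting $t$ increase.

Since $\tau_i$ and $\eta_i$ are independent given $Z_i$, we get $\bE[H^N(t,\varphi)]\le\lf(t,\varphi)$. The variables $H^N(t,\varphi)$ are bounded, so with \eqref{eq_low} this gives $H^N(t,\varphi)\to\lf(t,\varphi)$ in probability. Under the additional condition, \eqref{eq_parts} shows that $\lf(\cdot,z)$ is continuous for a.e.\ $z$. Lemma~\ref{lem_proc} then applies with $\bT=[0,\infty]$. \qed

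\section{Concluding remarks}\label{sec_concl}

Given cut convergence, Theorems~\ref{thm_main} and~\ref{thm_nec} identify two obstructions to the FLLN: non-uniqueness in the limiting equation, and individuals who reach a positive fraction of the population. The form of the limit reflects the degrees only through $K$. Under \eqref{eq_Lind}, only the mean infectivity matters. On graphs with degrees of order one, the limit involves its Laplace transform.

Several questions are not settled here. We do not claim that Assumption~\ref{hyp_cut} is necessary. It excludes, for instance, lattices and households of bounded size, for which the backward exploration is not a Poisson tree. When uniqueness fails and the population is not sampled, we identify the extreme limits but not all the possible ones. When Assumption~\ref{hyp_spread} fails, we expect random limits, which we do not describe. Finally, our arguments give no rate of convergence. For Markovian dynamics with bounded rates, see \cite{KR}.

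\appendix
\section{Technical supporting results}\label{sec_app}

In the first two lemmas $\cF_0^N$ is trivial. We use Grothendieck's inequality in the following form, see \cite{AN}: for a real $N\times N$ matrix $B$ and vectors $x_i,y_j$ in the unit ball of a real Hilbert space,
\[
\frac1{N^2}\sum_{i,j}B_{ij}\langle x_i,y_j\rangle\le2\|B\|_\square .
\]
Part (c) below is a version of the elimination of large entries in \cite{BJR}.

\begin{lem}\label{lem_cut}
Let $M=M^N$ be non-negative matrices with $NM\cut K$.
\begin{enumerate}[(a)]
\item We have $N^{-1}\sum M_{ij}\to\|K\|_{L^1}$. For each $\eps>0$ there is $\delta>0$ such that, for large $N$, every $g\in[0,1]^N$ with mean at most $\delta$ satisfies $N^{-1}\sum_{i,j}M_{ij}(g_i+g_j)\le\eps$.
\item Let $y_1,\dots,y_N$ be non-negative elements of an $L^2$ space, all depending on $N$. If their norms are uniformly bounded and $\|N^{-1}\sum_jy_j\|\to0$, then $N^{-1}\sum_i\|\sum_jM_{ij}y_j\|\to0$.
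\item We have $N^{-1}\sum_i\max_jM_{ij}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ as in \eqref{eq_cut}, and write $NM_{ij}=k(Z_i,Z_j)+B_{ij}$, where $\|B\|_\square\le\eps$ for large $N$. Since $N^{-2}\sum k(Z_i,Z_j)\to\int k\,\Rd\nu^{\otimes2}$, the first claim holds. The sum in (a) is at most $2\eps+2\|k\|_\infty\delta$, which proves the second.

For (b), choose unit vectors $x_i$ that realize the norms of $\sum_jB_{ij}y_j$. Grothendieck's inequality and the positivity of the $y_j$ give
\[
\frac1N\sum_i\Big\|\sum_jM_{ij}y_j\Big\|\le2\eps\max_j\|y_j\|+\|k\|_\infty\Big\|\frac1N\sum_jy_j\Big\| .
\]
For (c), apply (b) to the canonical basis of $\RR^N$.
\end{proof}

By Skorokhod's representation theorem and the transfer theorem \cite{Kal}, there is a probability space $\Omega'$ carrying $(Z,\eta)$ and pairs $(J^N,\eta^N)$ with the following properties. The index $J^N$ is uniform on $[N]$. Given $J^N=i$, the variable $\eta^N$ has the law of $\eta_i$. Finally, $(Z_{J^N},\eta^N)\to(Z,\eta)$ a.s. We regard a vector as a function of $J^N$, and a function on $\cZ$ as a function of $Z$.

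\begin{lem}\label{lem_iter}
Let $M(t)$ have continuous non-decreasing entries, with $M(0)=0$ and $NM(t)\cut K_t$ for all $t\in\bT$. Then, for every $t\in\bT$ and $n\ge0$, in $L^1(\Omega')$,
\[
M(t)\one\to K_t\one,\qquad(\Gamma_M^n\one_\cI)(t)\to\lf^n(t),\qquad(\Gamma_M^n\one_{\cS\cup\cI})(t)\to\uf^n(t).
\]
Consequently, for $\varphi\in C_b(\cZ\times\RR_+)$, $N^{-1}\sum_i\bE[\varphi(Z_i,\eta_i)](\Gamma_M^n\one_\cI)_i(t)\to\lf^n(t,\varphi)$, and similarly for $\uf^n$.
\end{lem}

\begin{proof}
Regard $NM(t)$ and $K_t$ as kernels on $\Omega'\times\Omega'$. For $k\in C_b(\cZ^2)$, the kernel given by the matrix $(k(Z_i,Z_j))$ converges to $k$ in $L^1$. By \eqref{eq_cut}, $NM(t)-K_t$ therefore tends to $0$ in the operator norm from $L^\infty(\Omega')$ to $L^1(\Omega')$. If $g^N\to g$ in $L^1$ with values in $[0,1]$, dominated convergence then gives $M(t)g^N\to K_tg$ in $L^1$.

Now let $g^N(s)\to g(s)$ in $L^1$ for each $s$, where all these functions take values in $[0,1]$ and are non-decreasing in $s$. Let $t<\infty$ and $t_l=lt/m$. The exponent in $(\Gamma_Mg^N)(t)$ lies between
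\[
\sum_{l=1}^m\big(M(t_l)-M(t_{l-1})\big)g^N(t-t_l)\quad\text{and}\quad\sum_{l=1}^m\big(M(t_l)-M(t_{l-1})\big)g^N(t-t_{l-1}).
\]
These sums converge in $L^1$ to the corresponding sums for $K$ and $g$, which enclose $(K*g)(t)$. The $L^1$ distance between the two limits is at most $\|\max_l(K_{t_l}-K_{t_{l-1}})\|_{L^1}$. This tends to $0$ as $m\to\infty$, by continuity and dominated convergence. Hence $(\Gamma_Mg^N)(t)\to(\Gamma g)(t)$ in $L^1$. For $t=\infty$ this follows directly from the first paragraph. Induction on $n$ gives the convergence of the iterates. The last assertion holds because $\varphi(Z_{J^N},\eta^N)\to\varphi(Z,\eta)$ a.s.
\end{proof}

\begin{lem}\label{lem_proc}
Let Assumption~\ref{hyp_init} hold, and let $\lf(\cdot,z)$ be continuous for a.e.\ $z$. Suppose that $H^N(t,\varphi)\to\lf(t,\varphi)$ in probability for all $t\in\bT$ and all non-negative $\varphi\in C_b(\cZ\times\RR_+)$. Then the FLLN holds.
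\end{lem}

\begin{proof}
Let $\Xi^N$ be the empirical measure of the $(Z_i,\eta_i,\tau_i)$ on $\cZ\times\RR_+\times[0,\infty]$, and let $\Xi$ be the law of $(Z,\eta,\tau)$. By Assumption~\ref{hyp_init} and the conditional independence of the $\eta_i$, the marginal of $\Xi^N$ on $\cZ\times\RR_+$ converges in probability. Since $[0,\infty]$ is compact, the hypothesis then gives $\Xi^N\to\Xi$ in probability. Passing to a subsequence, we may assume that this convergence is almost sure, and that $H^N(\infty)\to\lH(\infty)$ a.s.\ if $\infty\in\bT$.

For finite $t$, we have $\PR(Z\in\cZ_S,\tau=t)=0$ and $\PR(\tau+\eta=t)=0$. On $\cZ_S$ this holds because $\tau$ has no finite atom given $(Z,\eta)$. On $\cZ_I$ it follows from Assumption~\ref{hyp_init}. Also, $\tau_i=0$ on $\cI$ and $\tau_i=\infty$ on $\cR$. So, if $t_N\to t$, the integrands in \eqref{eq_mu} at time $t_N$, tested against bounded continuous functions, converge continuously at $\Xi$-almost every point. The extended continuous mapping theorem \cite{Kal} gives $\mu^N_{t_N}\to\mu_t$. As $t\mapsto\mu_t$ is continuous, the convergence is locally uniform.

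If $\infty\in\bT$, then for every finite $t$,
\[
\Xi^N(t<\tau+\eta<\infty)=H^N(\infty)-\Xi^N(\tau+\eta\le t)\to\PR(t<\tau+\eta<\infty).
\]
The limit tends to $0$ as $t\to\infty$. Only the individuals counted on the left can change $\mu^N$ after time $t$, and the same is true of $\mu$. Hence the convergence is uniform on $\RR_+$.
\end{proof}

\end{document}
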